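\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{\mathcal}
\newcommand{\cat}{\mathsf}
\newcommand{\F}{\cat F}
\newcommand{\A}{\cat A}
\newcommand{\Mfld}{\cat{Mfld}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the K\"{u}nneth theorem for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the Hess--Knudsen spectral sequence for the ordered configuration spaces of a product of parallelizable manifolds, under a weaker hypothesis on the coefficients. We filter each configuration space by coincidences of coordinates and use excision to identify each layer with a representable functor. We also show that the spectral sequence does not collapse for the torus, contrary to a claim in the original article.
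\end{abstract}

\maketitle

\section{Introduction}

Given a manifold $X$ and a finite set $K$, the \emph{ordered configuration space} $\Conf_K(X)\subseteq X^K$ is the space of injections $K\to X$. If $X$ is framed of dimension $m$, a point of a configuration can be replaced by a small cluster of points. This operation makes the homology of the collection $\Conf(X)$ of all these spaces into a linear right module over the little cubes operad $\op C_m$.

Hess and Knudsen \cite{HK} introduced a \emph{linearized Boardman--Vogt tensor product} $\star$ of such modules and used it to relate the module of a product to the modules of its factors. The purpose of this article is to give an elementary proof of their main theorem \cite[Thm.~1.1]{HK}, in the following form.

\begin{theorem}[K\"{u}nneth spectral sequence]\label{thm:main}
Let $M$ and $N$ be parallelizable manifolds of dimensions $m$ and $n$, with chosen framings, and let $R$ be a commutative ring. If $H_*(\Conf_k(M);R)$ is $R$-flat for all $k\geq0$, then there is a first quadrant, hence convergent, spectral sequence of $R$-linear $\op C_{m+n}$-modules
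\[E^2_{p,q}\cong H_p\big(H_*(\Conf(M);R)\star^{\mathbb L}H_*(\Conf(N);R)\big)_q\implies H_{p+q}(\Conf(M\times N);R),\]
natural with respect to framed embeddings in each variable.
\end{theorem}

The original statement assumes projectivity for both manifolds. That flatness might suffice was suggested in \cite[Rem.~1.4]{HK}.

The proof in \cite{HK} starts from a product theorem of Dwyer--Hess--Knudsen \cite{DHK}. That theorem takes the additivity of the little cubes operads \cite{Dunn,Brinkmeier}, whose proof has since been shortened \cite{BM}, and globalizes it using hypercovers and the homotopy theory of Boardman--Vogt tensor products of modules. The second page is then identified using model structures on linear modules.

Our proof uses no additivity theorem, no hypercovers or other descent argument, and no model categories. A configuration in $M\times N$ determines two partitions $P$ and $Q$ of $K$, recording which points share a coordinate in $M$ and which share a coordinate in $N$. The corresponding stratum is $\Conf_P(M)\times\Conf_Q(N)$, and it has a product neighborhood. As a functor of $(M,N)$, this stratum is represented up to homotopy by a pair of disjoint unions of cubes. The chains on $\Conf_K(M\times N)$ are therefore built in finitely many steps from such representable functors (Proposition \ref{prop:strata}). Any functor built in this way is computed by a two-sided bar construction (Lemma \ref{lem:bar}), and Theorem \ref{thm:main} is the spectral sequence of that double complex. We work with chains throughout and do not recover the space-level theorem of \cite{DHK}.

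The closest earlier work is that of Boavida de Brito--Weiss \cite[\S2]{BW}, who combine the same stratification with exit path categories to describe the configuration category of a product. The use of coincidence strata in homological calculations is classical \cite{FN}; see also \cite{Petersen}. Wiltshire-Gordon \cite{WG} gives a different decomposition of $\Conf_K(M\times N)$, whose inputs are the graphical configuration spaces of the factors. The idea of recovering a functor from its values on disks comes from manifold calculus and factorization homology \cite{BWsheaves,AF}, and the spectral sequence of a bar construction is due to Eilenberg--Moore \cite{EM}. Our contribution is the observation that representability of the layers is enough to prove the theorem.

It is further asserted in \cite[Thm.~1.2]{HK} that the spectral sequence degenerates at $E^2$ over a field of characteristic zero. This second assertion is false.

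\begin{theorem}[Non-collapse]\label{thm:torus}
Let $M=N=S^1$, and let $R$ be any field. In arity $2$, the second page in Theorem \ref{thm:main} has total dimension $20$ and the abutment has total dimension $12$. In particular, the spectral sequence does not degenerate at $E^2$.
\end{theorem}

Only the second page and the abutment enter this count, so it applies equally to the spectral sequence as constructed in \cite{HK}.

\subsection{Conventions}
\begin{enumerate}
\item Singular chains $C_*$, homology, and unadorned tensor products are taken over $R$. Complexes are non-negatively graded, and the Koszul sign rule is in force.
\item For a topological category $\cat C$, the Eilenberg--Zilber shuffle map defines a dg category $C_*(\cat C)$ and a graded category $H_*(\cat C)$. A left (resp.\ right) \emph{module} over a dg category is a covariant (resp.\ contravariant) dg functor to complexes. Modules over a graded category take values in graded $R$-modules.
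\item Manifolds are smooth and without boundary, and $\Box^m=(-1,1)^m$.
\item Finite sets are taken to be hereditarily finite, so that they form a set. We abbreviate $\{1,\dots,k\}$ to $k$.
\end{enumerate}

\section{Modules and bar constructions}

This section contains the homological algebra that we need, all of which is standard.

\subsection{The bar construction}
Let $\cat D$ be a small dg category, $X$ a right module, and $Y$ a left module. The complexes
\[B_p(X,\cat D,Y)=\bigoplus_{a_0,\dots,a_p\in\cat D}X(a_p)\otimes\cat D(a_{p-1},a_p)\otimes\cdots\otimes\cat D(a_0,a_1)\otimes Y(a_0),\qquad p\geq0,\]
form a first quadrant double complex under the alternating sum of the maps composing adjacent factors. We write $B(X,\cat D,Y)$ for its total complex.

Now suppose that $\cat D$ is a full subcategory of a dg category $\cat M$ whose hom complexes are degreewise $R$-free.

\begin{definition}
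A left $\cat M$-module $Y$ is \emph{$\cat D$-cellular} if it has a finite filtration by submodules $0=Y_0\subseteq\cdots\subseteq Y_r=Y$ such that each $Y_s/Y_{s-1}$ receives a quasi-isomorphism from a module of the form $\cat M(a,-)\otimes L$, with $a\in\cat D$ and $L$ a complex.
\end{definition}

\begin{lemma}\label{lem:bar}
If the left $\cat M$-module $Y$ is quasi-isomorphic to a $\cat D$-cellular module, then the augmentation
\[\ve:B(\cat M(-,b),\cat D,Y)\to Y(b)\]
given by the action on $Y$ is a quasi-isomorphism for every $b\in\cat M$.
\end{lemma}

\begin{proof}
Tensoring with a non-negatively graded complex of free modules preserves short exact sequences and quasi-isomorphisms. The same is therefore true of each $B_p$ as a functor of $Y$, and hence of the mapping cone of $\ve$. By induction along the filtration, it suffices to treat $Y=\cat M(a,-)\otimes L$ with $a\in\cat D$. In this case the augmented bar construction is contracted by the extra degeneracy
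\[x\otimes f_p\otimes\cdots\otimes f_1\otimes(f_0\otimes\ell)\mapsto x\otimes f_p\otimes\cdots\otimes f_1\otimes f_0\otimes(\id_a\otimes\ell).\qedhere\]
\end{proof}

\subsection{Linear modules and their tensor product}
Let $\F(\op C_m)$ be the topological category whose objects are finite sets and whose morphisms $I\to J$ are the embeddings $I\times\Box^m\to J\times\Box^m$ given on each cube by $v\mapsto\lambda v+c$, with $\lambda$ a positive diagonal matrix. Put $\A_m=H_*(\F(\op C_m))$. An \emph{$R$-linear $\op C_m$-module} is a right $\A_m$-module.

We use two classical facts. Evaluation at centers is a homotopy equivalence from $\F(\op C_m)(I,J)$ to $\Conf_I(J\times\Box^m)$ \cite[Thm.~4.8]{May}, and the configuration spaces of $\Box^m$ have free integral homology \cite[Lem.~III.6.2]{CLM}. It follows that each $\A_m(I,J)$ is $R$-free.

The Cartesian product of embeddings induces a functor $\A_m\otimes\A_n\to\A_{m+n}$. Thus, for each $K$, we have a left $\A_m\otimes\A_n$-module
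\[Z_K(I,J)=\A_{m+n}(K,I\times J),\]
and $\A_{m+n}$ acts on the right through the variable $K$.

\begin{definition}\label{def:star}
Let $\op M$ be a right $\A_m$-module and $\op N$ a right $\A_n$-module, and write $(\op M\boxtimes\op N)(I,J)=\op M(I)\otimes\op N(J)$. Their \emph{linearized Boardman--Vogt tensor product} is the left Kan extension of $\op M\boxtimes\op N$ along the product functor, that is,
\[(\op M\star\op N)(K)=(\op M\boxtimes\op N)\otimes_{\A_m\otimes\A_n}Z_K.\]
The derived product $\op M\star^{\mathbb L}\op N$ is the total complex of $\widetilde{\op M}\star\widetilde{\op N}$, where $\widetilde{\op M}$ and $\widetilde{\op N}$ are projective resolutions. Its homology has a resolution degree $p$ and an internal degree $q$.
\end{definition}

\begin{remark}
This is the $R$-linear $\op C_{m+n}$-module appearing in \cite[Thm.~1.1]{HK}. There the Kan extension is first formed over the tensor product of operads $\op C_m\star\op C_n$ \cite[Def.~4.1]{HK}, and the statement of the theorem transports it along the homology isomorphism $\op C_m\star\op C_n\to\op C_{m+n}$. Kan extensions compose, so the result is as above, and we have no need of the intermediate operad. The simplicial cofibrant replacements of \cite{HK} correspond to projective resolutions under the Dold--Kan equivalence.
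\end{remark}

\begin{lemma}\label{lem:tor}
Write $\A=\A_m\otimes\A_n$. If the values of $\op M$ are $R$-flat, there are natural isomorphisms
\[H_p(\op M\star^{\mathbb L}\op N)(K)\cong\Tor_p^{\A}(\op M\boxtimes\op N,Z_K)\cong H_p\big(B_\bullet(\op M\boxtimes\op N,\A,Z_K)\big)\]
respecting the internal degree and the action of $\A_{m+n}$.
\end{lemma}

\begin{proof}
An external product of representables is representable, so $\widetilde{\op M}\boxtimes\widetilde{\op N}$ is a complex of projective $\A$-modules. Since $\A_m$ and $\A_n$ are $R$-free, its homology at $(I,J)$ is $\Tor^R_*(\op M(I),\op N(J))$. By flatness it resolves $\op M\boxtimes\op N$, which gives the first isomorphism. The second comes from the $\A_{m+n}$-linear maps
\[(\widetilde{\op M}\boxtimes\widetilde{\op N})\otimes_{\A}Z_K\longleftarrow B(\widetilde{\op M}\boxtimes\widetilde{\op N},\A,Z_K)\longrightarrow B(\op M\boxtimes\op N,\A,Z_K).\]
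The left map is a quasi-isomorphism by projectivity, and the right map is one because $\A$ and $Z_K$ are $R$-free.
\end{proof}

\section{Application to configuration spaces}

We first recall how little cubes act on the homology of configuration spaces. We then verify the hypothesis of Lemma \ref{lem:bar} and deduce Theorem \ref{thm:main}.

\subsection{Reminders on framed manifolds}
We use Andrade's model for framed embeddings \cite[Ch.~V]{Andrade}. If $f:M\to M'$ is a smooth embedding of framed $m$-manifolds, its derivative is a map $Df:M\to GL(m)$. A \emph{framed embedding} is such an $f$ together with a homotopy $h_t:M\to GL(m)$ from $Df$ to the constant map $1$. Composition is defined by
\[(f',h'_t)\circ(f,h_t)=\big(f'\circ f,\,(h'_t\circ f)\cdot h_t\big).\]
With the weak $C^\infty$ topology on $f$ and the compact-open topology on $h$, this gives a topological category $\Mfld_m$. Cartesian product and block sum of matrices define a continuous functor $\Mfld_m\times\Mfld_n\to\Mfld_{m+n}$.

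Giving the little cube $v\mapsto\lambda v+c$ the homotopy $h_t=\lambda^{1-t}$ defines functors $\F(\op C_m)\to\Mfld_m$, $I\mapsto I\times\Box^m$, which commute with products. In particular, $\F(\op C_m)$ acts on the right on the spaces
\[\op E_M(I)=\Mfld_m(I\times\Box^m,M).\]

\begin{lemma}\label{lem:ev}
Evaluation at centers $\op E_M(I)\to\Conf_I(M)$ is a weak equivalence, and it has a continuous section.
\end{lemma}

\begin{proof}
The first claim is well known \cite[Ch.~V]{Andrade}. Indeed, taking values and derivatives at the centers is a weak equivalence from the space of smooth embeddings $I\times\Box^m\to M$ to $\Conf_I(M)\times GL(m)^I$. By definition, $\op E_M(I)$ is the homotopy fiber of the derivative map from this space of embeddings to $\mathrm{Map}(I\times\Box^m,GL(m))\simeq GL(m)^I$.

For the second claim, choose a Riemannian metric and use the framing to identify each tangent space with $\mathbb R^m$. For $x\in\Conf_I(M)$, set $f_{x,\delta}(i,v)=\exp_{x_i}(\delta v)$. For all sufficiently small $\delta>0$, locally uniformly in $x$, this map is an embedding satisfying $\|\delta^{-1}Df_{x,\delta}-1\|<1$. The straight path from $Df_{x,\delta}$ to $1$ then lies in $GL(m)$. A partition of unity provides such a $\delta$ depending continuously on $x$.
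\end{proof}

The $R$-linear $\op C_m$-module $H_*(\Conf(M))$ is by definition $H_*(\op E_M)$. (In \cite{HK}, the cube is replaced by the isomorphic object $\mathbb R^m$, and framings are taken up to the contractible group of dilations. Neither change affects this module.) Applying the lemma to $J\times\Box^m$ shows that the maps
\begin{equation}\label{eq:cubes}
\F(\op C_m)(I,J)\to\op E_{J\times\Box^m}(I)
\end{equation}
are weak equivalences.

\subsection{The coincidence filtration}
From now on, $\cat M=C_*(\Mfld_m\times\Mfld_n)$, and $\cat D\subseteq\cat M$ is the full subcategory on the pairs $(I\times\Box^m,J\times\Box^n)$. We denote such a pair by $(I,J)$, so that
\[\cat M\big((I,J),(M,N)\big)=C_*\big(\op E_M(I)\times\op E_N(J)\big).\]

\begin{proposition}\label{prop:strata}
For every finite set $K$, the left $\cat M$-module $(M,N)\mapsto C_*(\Conf_K(M\times N))$ is $\cat D$-cellular.
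\end{proposition}

\begin{proof}
Define the \emph{type} of a configuration $(x,y):K\to M\times N$ to be the pair $(P,Q)$ of partitions of $K$ into the fibers of $x$ and of $y$. We regard a partition as its set of blocks. Since $(x,y)$ is injective, so is the map $K\to P\times Q$, $k\mapsto([k]_P,[k]_Q)$. List all pairs of partitions with this injectivity property in such a way that $|P|+|Q|$ is weakly decreasing, and let $W_s\subseteq\Conf_K(M\times N)$ consist of the configurations whose type is among the first $s$.

A small perturbation of a configuration can only refine its partitions, so each $W_s$ is open. Products of embeddings preserve types, so the $C_*(W_s)$ form a finite filtration by submodules. Fix $s\geq1$, and let $(P,Q)$ be the $s$th pair. The configurations of this type form the space
\[S=W_s\setminus W_{s-1}\cong\Conf_P(M)\times\Conf_Q(N).\]

Choose a representative in each block of $P$ and in each block of $Q$. Let $V$ be the set of $(v,w)\in(\Box^m)^K\times(\Box^n)^K$ such that $v$ vanishes on the representatives for $P$ and $w$ vanishes on the representatives for $Q$. It is an open cube of dimension $m(|K|-|P|)+n(|K|-|Q|)$. Writing $\op E=\op E_M(P)\times\op E_N(Q)$, define
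\[\varphi:\op E\times V\to\Conf_K(M\times N),\qquad\varphi(f,g,v,w)_k=\big(f([k]_P,v_k),\,g([k]_Q,w_k)\big).\]
These points are distinct because $f$, $g$, and $K\to P\times Q$ are injective. The configuration has type $(P,Q)$ if $(v,w)=0$, and otherwise its type is strictly finer. Thus $\varphi$ is a map of pairs $\op E\times(V,V\setminus0)\to(W_s,W_{s-1})$. It commutes with postcomposition by pairs of framed embeddings, so together with the shuffle map it induces a map of left $\cat M$-modules
\[\cat M\big((P,Q),-\big)\otimes C_*(V,V\setminus0)\to C_*(W_s)/C_*(W_{s-1}).\]
By the Eilenberg--Zilber theorem, it remains to show that $\varphi$ is an isomorphism on relative homology for each $(M,N)$.

By Lemma \ref{lem:ev}, the evaluation map $\op E\to S$ has a section $\sigma$, which is a weak equivalence. We may therefore replace $\varphi$ by
\[\psi=\varphi\circ(\sigma\times\id):S\times V\to W_s.\]
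This map is injective: the coordinates of the representatives recover the point of $S$, hence $f$ and $g$, and injectivity of $f$ and $g$ then recovers $(v,w)$. Its source and target are manifolds of the same dimension $(m+n)|K|$, so it is an open embedding by invariance of domain. Moreover, it maps $S\times0$ onto $S$. Hence $W_s$ is the union of the open sets $\psi(S\times V)$ and $W_{s-1}$, whose intersection is $\psi(S\times(V\setminus0))$. By excision,
\[\psi_*:H_*\big(S\times V,S\times(V\setminus0)\big)\to H_*(W_s,W_{s-1})\]
is an isomorphism.
\end{proof}

\subsection{The spectral sequence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula $Y_K(M,N)=C_*(\op E_{M\times N}(K))$ defines a left $\cat M$-module, with a commuting right action of $C_*(\F(\op C_{m+n}))$ in the variable $K$. Evaluation at centers is a quasi-isomorphism of left $\cat M$-modules from $Y_K$ to the module of Proposition \ref{prop:strata}. Fix $(M,N)$ and put $X=\cat M(-,(M,N))$. By Lemma \ref{lem:bar}, the augmentation
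\[\ve:B(X,\cat D,Y_K)\to C_*(\op E_{M\times N}(K))\]
is a quasi-isomorphism. Filtering by the bar degree $p$, we obtain a first quadrant spectral sequence
\[E^1_{p,q}=H_q\big(B_p(X,\cat D,Y_K)\big)\implies H_{p+q}(\Conf_K(M\times N)).\]

The weak equivalences \eqref{eq:cubes} identify the homology of $\cat D$ with $\A_m\otimes\A_n$ and the homology of $Y_K|_{\cat D}$ with $Z_K$. Thus every tensor factor in $B_p(X,\cat D,Y_K)$ after the first is a complex of free modules with free homology, and so is chain homotopy equivalent to its homology. For the first factor, flatness and the ordinary K\"{u}nneth theorem identify $H_*(X|_{\cat D})$ with $H_*(\Conf(M))\boxtimes H_*(\Conf(N))$. The cross product is therefore an isomorphism
\[B_p\big(H_*(\Conf(M))\boxtimes H_*(\Conf(N)),\,\A_m\otimes\A_n,\,Z_K\big)\xrightarrow{\ \cong\ }E^1_{p,*},\]
and by naturality it carries the bar differential to $d^1$. Lemma \ref{lem:tor} now gives the stated second page.

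Finally, a cycle in $C_*(\F(\op C_{m+n})(K',K))$ acts on the last tensor factor, giving a filtration-preserving chain map compatible with $\ve$. A boundary acts by zero on $E^1$, hence on all later pages, and on the abutment. We therefore have a spectral sequence of right $\A_{m+n}$-modules. The action on $E^1$ is the one on $Z_K$, so the identification of $E^2$ is $\A_{m+n}$-linear. A pair of framed embeddings $(M,N)\to(M',N')$ acts in the same way on the first tensor factor, which proves naturality.
\end{proof}

\section{The torus and non-collapse}

We end by computing the second page for two points on the torus. In this section $R$ is a field, $m=n=1$, and $\op H=H_*(\Conf(S^1))$.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By Lemma \ref{lem:tor}, the second page in arity $2$ is $\Tor^{\A_1\otimes\A_1}(\op H\boxtimes\op H,Z_2)$, which we compute by resolving $Z_2$. Let $F_k=\A_1(k,-)$ be the representable left module, so that $\op H\otimes_{\A_1}F_k=\op H(k)$. Let $T$ be the left module $I\mapsto R[I^2]$, on which a morphism acts through its underlying map of finite sets.

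The space $\Conf_2(I\times J\times\Box^2)$ has one component for each element of $(I\times J)^2$. The components indexed by the diagonal are homotopy equivalent to circles, oriented compatibly with little cubes, and the others are contractible. Since $\A_1$ is concentrated in degree $0$, the module $Z_2$ splits according to degree as
\[Z_2\cong(T\boxtimes T)\oplus(F_1\boxtimes F_1)[1],\]
where $[1]$ raises internal degree by one. The second summand is projective and contributes $(\op H(1)\otimes\op H(1))[1]$ to the column $p=0$.

The vector space $F_2(I)=H_0(\Conf_2(I\times\Box^1))$ has one basis element for each off-diagonal element of $I^2$ and two for each diagonal element. Let $\beta\in\A_1(2,1)$ be the difference of the two orderings of two intervals in an interval. Then
\[0\to F_1\xrightarrow{\ -\circ\beta\ }F_2\to T\to0\]
is exact. Tensoring this resolution of $T$ with $\op H$ gives the two-term complex
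\[\beta^*:H_*(S^1)\to H_*(\Conf_2(S^1)).\]
Here $\beta^*$ is the difference of the maps induced by $x\mapsto(x-\delta,x+\delta)$ and $x\mapsto(x+\delta,x-\delta)$, for small $\delta>0$. Both are homotopy inverse to the first projection $\Conf_2(S^1)\to S^1$, which is a homotopy equivalence. Hence $\beta^*=0$.

The external square of the resolution of $T$ is a projective resolution of $T\boxtimes T$, and its differential vanishes after tensoring with $\op H\boxtimes\op H$. Both $\op H(1)$ and $\op H(2)$ have Poincar\'{e} polynomial $1+t$, so
\[\sum_{p,q}\dim(E^2_{p,q})\,u^pt^q=(1+u)^2(1+t)^2+t(1+t)^2.\]
The total dimension is $20$. On the other hand, translation gives a homeomorphism
\[\Conf_2(S^1\times S^1)\cong(S^1\times S^1)\times\big((S^1\times S^1)\setminus\{0\}\big),\]
so the abutment has Poincar\'{e} polynomial $(1+t)^2(1+2t)$ and total dimension $12$.
\end{proof}

\begin{remark}
The failure is already visible in total degree $4$: we have $E^2_{2,2}\cong R$, whereas the connected, non-compact $4$-manifold $\Conf_2(S^1\times S^1)$ has $H_4=0$. The dimension count shows more precisely that $d^2:E^2_{2,q}\to E^2_{0,q+1}$ is injective for every $q$.

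The gap in the argument for collapse appears to lie in \cite[Prop.~6.4]{HK}, which exchanges homology with a homotopy colimit. Formality is used there to compare two diagrams one arrow at a time, up to homotopy, and such a comparison does not identify their homotopy colimits.
\end{remark}

\end{document}
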